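\documentclass[12pt,twoside]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{An elementary proof of the convergence rates\\ for Julia polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Pritsker estimated the rate of convergence of the best approximating
polynomials associated with Julia's extremal problem, on domains with
piecewise analytic boundaries. We give a short self-contained proof of his
theorem. A quotient of two values of a Faber polynomial replaces Dzjadyk's
kernels, and a comparison with a sector replaces Lehman's expansions. One
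computation covers all exponents $p$ of the original theorem. It also removes
the logarithmic factor for $p=1$ and improves the rate for $p<1$.

\medskip
\noindent{\bf 2020 MSC.} Primary 30E10, 30C40; Secondary 41A10, 30C30.
\end{abstract}

\section{Julia's extremal problem and its polynomials}

Fix a point $\zeta$ in the interior $G$ of a rectifiable Jordan curve $L$.
Let $\phi$ map $G$ conformally onto a disk $\{|w|<R\}$, with $\phi(\zeta)=0$
and $\phi'(\zeta)=1$. We write
\[
\|g\|_p:=\left(\int_L|g(z)|^p\,|dz|\right)^{1/p},\qquad 0<p<\infty,
\]
and $\|g\|_\infty$ for the supremum of $|g|$ over $\overline G$. By a theorem
of Julia \cite{Ju}, the function
\[
f:=(\phi')^{1/p},\qquad f(\zeta)=1,
\]
has the least norm among the functions of the Smirnov space $E_p(G)$ that
equal $1$ at $\zeta$. Keldysh and Lavrentiev \cite{KL} restricted this
problem to polynomials of degree at most $n$. They showed that the solutions
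tend to $f$ exactly when $G$ is what is now called a Smirnov domain.

To obtain rates of convergence, Pritsker \cite{Pr04} used polynomials
$\tilde Q_{n,p}$ that attain the minimum in
\begin{equation}\label{1.1}
\min\{\|f-P\|_p:\ \deg P\le n,\ P(\zeta)=1\}.
\end{equation}
Any minimizer may be taken in what follows. For $p=2$ these are the
polynomials of Keldysh and Lavrentiev, and they are constant multiples of the
partial sums of the Szeg\H{o} kernel. For $p\in\N$, the mapping $\phi$ itself
is approximated by the polynomials
\[
\tilde J_{n,p}(z):=\int_\zeta^z\bigl(\tilde Q_{n,p}(t)\bigr)^p\,dt .
\]

\section{Rates of convergence for piecewise analytic boundaries}

From now on, $L$ is a union of finitely many analytic arcs, each parametrized
by a function conformal near a closed real interval. Let $\lambda\pi$,
$0<\lambda\le2$, be the least of the exterior angles at the points where
these arcs are joined.

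\begin{theorem}\label{thm2.1}
Let $0<\lambda<2$ and $\max\{0,\frac{1-\lambda}{2-\lambda}\}<p<\infty$. Then
\begin{equation}\label{2.1}
\bigl\|(\phi')^{1/p}-\tilde Q_{n,p}\bigr\|_p\le
C\,n^{-\frac{\lambda}{p(2-\lambda)}},\qquad n\in\N,
\end{equation}
with $C$ independent of $n$. If $p\in\N$, a bound of the same form holds for
$\|\phi-\tilde J_{n,p}\|_\infty$.
\end{theorem}

This contains the main result of \cite{Pr04}, Theorem 2.1 there, whose case
$p=2$ appeared in \cite{Pr03}. The range of $p$ is the same, and so is the
rate for $p>1$. For $p=1$, both bounds in \cite{Pr04} carry an extra factor
$\log n$. For $p<1$, the bound in \cite{Pr04} is
\[
C\,n^{-\frac{\lambda(\lambda-1)}{p(2-\lambda)}-\lambda}
=C\,n^{-\frac{\lambda}{p(2-\lambda)}}\;n^{\lambda(1/p-1)},
\]
which is larger than \eqref{2.1} by a positive power of $n$.

The hypothesis $\lambda<2$ allows some of the junctions to be outward cusps.
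Our treatment of these points also yields Theorem 2.2 of \cite{Pr04}.

\begin{theorem}\label{thm2.2}
Let $\lambda=2$ and $0<p<\infty$. There are $C,c>0$ and $\kappa\in(0,1)$ such
that
\begin{equation}\label{2.2}
\bigl\|(\phi')^{1/p}-\tilde Q_{n,p}\bigr\|_p\le C\exp(-cn^\kappa),
\qquad n\in\N.
\end{equation}
If $p\in\N$, a bound of the same form holds for
$\|\phi-\tilde J_{n,p}\|_\infty$.
\end{theorem}

The proofs in \cite{Pr03,Pr04} follow a method of Andrievskii and Gaier
\cite{AG}, which Andrievskii and Pritsker \cite{AP} adapted to cusps. One
continues $f$ by reflection and represents it by Cauchy integrals over arcs
issuing from the junctions. We keep this step, as well as the use of
H\"older's inequality in \cite{Pr04} to pass from $\tilde Q_{n,p}$ to
$\tilde J_{n,p}$. In \cite{Pr04}, each arc is then cut at a level curve
depending on $n$, and the two parts are estimated separately. This rests on
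the estimates for Dzjadyk's kernels in \cite[Lemma 5]{AG} and on Lehman's
expansions \cite{Le} of the interior and exterior mappings. Cusps require a
different construction of polynomials and further distortion theorems.

We use none of these results. A single explicit kernel (Lemma \ref{lem3.1})
works on the whole arc, for corners and cusps alike. The necessary bounds for
the conformal mappings (Lemma \ref{lem3.2}) come from the Schwarz lemma and
Harnack's inequality.

The ingredients of the kernel are classical. Its form is that of Hermite's
interpolation formula \cite{Wa}, and taking powers of polynomial kernels is a
familiar device, cf.\ \cite{ABD}. The boundedness of Faber polynomials, which
we reprove, comes from Pommerenke's integral formula and Radon's bound for
the variation of the secant angle; see \cite{Po,KP,Ga}. Lytrides and
Stylianopoulos \cite[Lemma 3.1]{LS} used the same quotient of Faber
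polynomials on a fixed level curve, for functions analytic on $\overline G$.
Gopal and Trefethen \cite{GT} applied Hermite's formula on contours reaching
a corner, in rational approximation. The point here is that the Faber
quotient, after a trivial truncation, obeys one estimate in the entire
exterior of $L$, and that this estimate suffices.

\section{Proofs}

The letters $c$ and $C$ stand for positive constants that may change from
line to line. They do not depend on $n$ or on the variable points. Let $\Phi$
map the exterior of $L$ conformally onto $\{|w|>1\}$, with
$\Phi(\infty)=\infty$, and put $\Omega:=\C\setminus\overline G$. Both $\phi$
and $\Phi$ extend continuously to $L$, by Carath\'eodory's theorem.

\subsection{Two lemmas}

\begin{lemma}\label{lem3.1}
Fix $k\in\N$. For $n\in\N$ and $t\in\Omega$ there is a polynomial
$K_n(t,\cdot)$ of degree at most $kn$ such that
\begin{equation}\label{3.1}
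\left|\frac1{(t-z)^k}-K_n(t,z)\right|\le\frac{C}{|\Phi(t)|^{n}\,|t-z|^k},
\qquad z\in\overline G.
\end{equation}
Its coefficients are Borel functions of $t$, bounded on bounded sets.
\end{lemma}

\noindent{\bf Proof.}
Let $F_n$ be the Faber polynomial, that is, the polynomial part of $\Phi^n$
at infinity. Both $\Phi^n-F_n$ and $\Phi^{-n}$ are analytic in $\Omega$ and
vanish at infinity. Hence, for $z\in G$,
\[
\int_L\frac{\Phi^n(t)}{t-z}\,dt=2\pi iF_n(z),\qquad
\int_L\frac{\Phi^{-n}(t)}{t-z}\,dt=0.
\]
Subtract the conjugate of the second identity from the first. As $|\Phi|=1$
on $L$, this gives
\[
|F_n(z)|=\frac1\pi\left|\int_L\Phi^n(t)\,\Im\frac{dt}{t-z}\right|
\le\frac1\pi\int_L\left|\Im\frac{dt}{t-z}\right|.
\]
The last integral is bounded in $z$. Indeed, $L$ consists of finitely many
pieces, each congruent to a graph $t=x+iy(x)$, $x\in I$, where $y$ extends to
the real line with $y'$ and $y''$ bounded. Write $z=x_0+i(y(x_0)+d)$ and
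$s=x-x_0$. Then $|s|+|d|\le C|t-z|$, and the piece contributes
\[
\int_I\frac{|d+sy'(x)-y(x)+y(x_0)|}{|t-z|^2}\,dx
\le C\int_I\frac{|d|+s^2}{d^2+s^2}\,dx\le C(\pi+|I|).
\]

Thus $|F_n|\le M$ on $\overline G$, with $M$ independent of $n$. By the
maximum principle, $|F_n-\Phi^n|\le M+1$ in $\Omega$. In particular,
$|F_n(t)|\ge|\Phi(t)|^n/2$ whenever $|\Phi(t)|^n\ge2M+2$. Define
\[
K_n(t,z):=\left(\frac{1-q}{t-z}\right)^k,\qquad
q:=\begin{cases}F_n(z)/F_n(t),&|\Phi(t)|^n\ge2M+2,\\
1,&\text{otherwise}.\end{cases}
\]
This is a polynomial in $z$ of the required kind. In both cases
$|q|\le\min\{1,(2M+2)|\Phi(t)|^{-n}\}$ for $z\in\overline G$, so \eqref{3.1}
follows from $|1-(1-q)^k|\le2^k|q|$. \db

Next consider a junction with exterior angle $\mu\pi$, where
$\lambda\le\mu\le2$. Place it at the origin, so that the positive axis
bisects the interior angle $2\omega:=(2-\mu)\pi$. Each of its two sides has a
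parametrization $\tau(s)$, $s\ge0$, with $\tau$ conformal near $0$ and
$\tau(0)=0$. The real analytic function $r=s\,|\tau(s)/s|$ is invertible near
$0$. Hence, near the origin, $G$ is given in polar coordinates by
\[
\theta_-(r)<\theta<\theta_+(r),\qquad\theta_\pm(0)=\pm\omega,
\]
with $\theta_\pm$ real analytic at $0$. Let $m\ge0$ be the order of vanishing
of $\theta_+-\theta_-$ at $0$. It is finite, and $m=0$ exactly when $\mu<2$.
For small $\eps>0$ we enlarge the corner to
\[
V_\eps:=\{re^{i\theta}:\ 0<r<\eps,\ \
\theta_-(r)-\eps r^m<\theta<\theta_+(r)+\eps r^m\}.
\]
Let $\gamma_\pm$ be the lateral sides of $V_\eps$, without the origin. As
$\omega<\pi$, we may assume that the angular width of $V_{2\eps}$ stays below
$2\pi$.

The sides of $G$, $V_\eps$ and $V_{2\eps}$ all satisfy $|dz|\le C\,dr$.
Therefore the distance from a point to one of these sides may be measured, up
to a constant factor, along the circle about $0$ through that point. This
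gives
\begin{equation}\label{3.2}
\dist(t,G)\ge c|t|^{m+1}\ \ (t\in\gamma_\pm),\qquad
\dist(z,\partial V_{2\eps})\ge c|z|^{m+1}\ \ (z\in\overline V_\eps).
\end{equation}

\begin{lemma}\label{lem3.2}
If $\eps$ is small, then $\phi$ and $f$ continue analytically to $V_{2\eps}$.
For $z\in\overline V_\eps\setminus\{0\}$ and $t\in\gamma_\pm$ we have
\begin{align}
|\phi'(z)|&\le C|z|^{\frac1{2-\mu}-1},&\log|\Phi(t)|&\ge c|t|^{1/\mu}
&&\text{if }\mu<2,\label{3.3}\\
|\phi'(z)|&\le Ce^{-c/|z|},&\log|\Phi(t)|&\ge c|t|^{m+1}
&&\text{if }\mu=2.\label{3.4}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
By compactness, the inequalities need only be proved near $0$. Since
$\theta_\pm(r)=\pm\omega+O(r)$, the image of $\overline G\setminus\{0\}$
under $1/z$ lies within a bounded distance of the sector
$\{|\arg w|\le\omega\}$. Hence there is $b>0$ such that, on all of
$\overline G\setminus\{0\}$,
\begin{equation}\label{3.5}
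|\arg(b+1/z)|<\omega\quad\text{if }\mu<2,\qquad
|\Im(1/z)|<b\quad\text{if }\mu=2.
\end{equation}

{\it The interior mapping.} Put $H(z):=(b+1/z)^{1/(2-\mu)}$ if $\mu<2$, and
$H(z):=e^{1/(bz)}$ if $\mu=2$. Then $\Re H>0$ in $G$ by \eqref{3.5}, and
$H(z)\to\infty$ as $z\to0$ in $G$. For $z\in G$ near $0$, the Schwarz lemma
gives
\[
0<u(z):=\log\frac R{|\phi(z)|}
\le\log\left|\frac{H(z)+\overline{H(\zeta)}}{H(z)-H(\zeta)}\right|
\le\frac C{|H(z)|}.
\]
Thus
\begin{equation}\label{3.6}
|u(z)|\le C|z|^{\frac1{2-\mu}}\quad\text{if }\mu<2,\qquad
|u(z)|\le Ce^{-c/|z|}\quad\text{if }\mu=2.
\end{equation}

A point $z\in V_{2\eps}\setminus\overline G$ is joined to the adjacent side
of $G$ by a circular arc of length at most $2\eps|z|^{m+1}$. The reflection
$z^*:=\tau\bigl(\overline{\tau^{-1}(z)}\bigr)$ in that side is Lipschitz near
$0$. The reflected arc enters $G$ and does not meet that side again. For
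small $\eps$ it is too short to reach the other side, whose distance from its
starting point is at least $c|z|^{m+1}$ with $c$ independent of $\eps$. So
$z^*\in G$ and $|z^*|\le2|z|$. By the reflection principle,
$\phi(z):=R^2/\overline{\phi(z^*)}$ continues $\phi$ to a bounded, locally
univalent function without zeros in $V_{2\eps}$. This domain is simply
connected, so $f$ continues too.

The function $u$ is now harmonic in $V_{2\eps}$, and \eqref{3.6} holds there
because $u(z)=-u(z^*)$. Apply the gradient estimate for harmonic functions on
the disk of radius $c|z|^{m+1}$ about $z$ provided by \eqref{3.2}. Since
$|\phi'|=|\phi|\,|\nabla u|$, we obtain both bounds for $\phi'$.

{\it The exterior mapping.} Let $\mu<2$. By \eqref{3.5}, the function
$t=-1/(b+X^\mu)$ maps the half-plane $\Re X>0$ into $\Omega$. Hence
$\log|\Phi(t)|$ is a positive harmonic function of $X$, and Harnack's
inequality gives
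\[
\log|\Phi(t)|\ge c\,\frac{\Re X}{|X+1|^2}.
\]
As $t\to0$ along $\gamma_\pm$, the point $X=(-b-1/t)^{1/\mu}$ satisfies
$|X|\,|t|^{1/\mu}\to1$ and $|\arg X|\to\pi/2-\eps/\mu$. This proves
\eqref{3.3}.

Let $\mu=2$, and write $t=\tau(\xi)$, where $\tau$ parametrizes the side of
$G$ adjacent to $t$. In the $\xi$-plane the other side is tangent to the
positive axis and meets it only at $0$. So one of the two open halves into
which the real axis cuts a small disk about $0$ is mapped into $\Omega$. This
half contains $\xi$, because $t^*\in G$, and we have $\Re\xi>0$. Apply
Harnack's inequality in a disk of fixed radius that lies in this half and
touches the real axis at $\Re\xi$. It gives
$\log|\Phi(t)|\ge c|\Im\xi|\ge c\dist(t,G)$, and \eqref{3.2} completes the
proof. \db

\subsection{Proofs of the theorems of Section 2}

\noindent{\bf Proof of Theorems \ref{thm2.1} and \ref{thm2.2}.}
At each junction we use the coordinates and notation introduced above. If
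$\mu<2$, then \eqref{3.3} and the assumption on $p$ give
\[
|f(z)|\le C|z|^\alpha\ \text{ on }\overline V_\eps\setminus\{0\},\qquad
\alpha:=\frac{\mu-1}{p(2-\mu)}\ge\frac{\lambda-1}{p(2-\lambda)}>-1.
\]
If $\mu=2$, then $f$ is bounded there. In either case Cauchy's formula holds
for $f$ in $V_\eps$, as one sees by removing a shrinking disk about $0$. Put
\[
g(z):=\frac1{2\pi i}\int_\gamma\frac{f(t)}{t-z}\,dt,\qquad
\gamma:=\gamma_+\cup\gamma_-,
\]
with the orientation of $\partial V_\eps$. In $V_\eps$, the difference $f-g$
is a Cauchy integral over an arc of $\{|t|=\eps\}$, so it extends
analytically to $\{|z|<\eps\}$. The function $g$ is analytic on
$\overline G\setminus\{0\}$, and $f$ extends by reflection across $L$ away
from the junctions. Therefore $f$ is the sum of the functions $g$, one for
each junction, and of a function analytic on $\overline G$.

A function analytic on $\overline G$ is approximated there with uniform error
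$Ce^{-cn}$ by polynomials of degree at most $n$. To see this, insert
\eqref{3.1} with $k=1$ into Cauchy's formula on a fixed contour around
$\overline G$. It remains to approximate each $g$.

\medskip
{\it Corners $(\mu<2)$.} Fix an integer $k>1/p$. Define $U_1:=f/(2\pi i)$ and
$U_{j+1}(t):=j\int_0^tU_j(w)\,dw$, integrating along $\gamma_\pm$. Then
$|U_j(t)|\le C|t|^{\alpha+j-1}$. After $k-1$ integrations by parts,
\[
g(z)=\int_\gamma\frac{U_k(t)}{(t-z)^k}\,dt+h(z).
\]
Here $h$ collects the terms from the outer endpoints of $\gamma_\pm$, so it
is analytic on $\overline G$. Let $e_n(z)$ be the difference between the last
integral and the polynomial $\int_\gamma U_k(t)K_n(t,z)\,dt$.

Let $z\in\overline G\setminus\{0\}$. By \eqref{3.2} with $m=0$, we have
$|t-z|\ge c|t|$ on $\gamma$, and hence also $|t-z|\ge c|z|$. Thus
$|t-z|^k\ge c|t|^{k-\sigma}|z|^\sigma$ for $0\le\sigma\le k$. If in addition
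$\alpha+\sigma>0$, then \eqref{3.1} and \eqref{3.3} yield
\begin{equation}\label{3.7}
|e_n(z)|\le\frac C{|z|^\sigma}\int_0^\infty
s^{\alpha+\sigma-1}e^{-cns^{1/\mu}}\,ds
\le C\,\frac{\rho^{\alpha+\sigma}}{|z|^\sigma},\qquad\rho:=n^{-\mu}.
\end{equation}
Since $0<1/p<k$ and $p\alpha+1=1/(2-\mu)>0$, both values
$\sigma=(1\pm\delta)/p$ are allowed for a small $\delta>0$. Consequently,
\[
|e_n(z)|^p\le C\,\frac{n^{-\frac\mu{2-\mu}}}{|z|}\,
\min\left\{\frac{|z|}\rho,\frac\rho{|z|}\right\}^{\delta}.
\]
We have $\int_0^\infty\min\{r/\rho,\rho/r\}^\delta\,dr/r=2/\delta$, and
$|dz|\le C\,dr$ on $L$ near $0$. On the rest of $L$, and at $\zeta$, the
factor $1/|z|$ is bounded. Hence
\begin{equation}\label{3.8}
\|e_n\|_p^p+|e_n(\zeta)|^p\le Cn^{-\frac\mu{2-\mu}}
\le Cn^{-\frac\lambda{2-\lambda}}.
\end{equation}

{\it Cusps $(\mu=2)$.} Define $e_n$ in the same way, with $k=1$ and $h=0$. By
\eqref{3.1}, \eqref{3.2} and \eqref{3.4}, we have on
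$\overline G\setminus\{0\}$
\begin{equation}\label{3.9}
|e_n(z)|\le C\int_0^\eps s^{-m-1}e^{-c/s-cns^{m+1}}\,ds
\le C\exp\bigl(-cn^{\frac1{m+2}}\bigr),
\end{equation}
because $s^{-m-1}e^{-c/(2s)}$ is bounded and $1/s+ns^{m+1}\ge n^{1/(m+2)}$.

\medskip
{\it Conclusion.} Let $\eta_n$ be the right side of \eqref{2.1} if
$\lambda<2$. If $\lambda=2$, all junctions are cusps, and we let $\eta_n$ be
the right side of \eqref{2.2}, where $\kappa$ is the least of the numbers
$1/(m+2)$ and $c$ is small. The triangle inequality holds for $\|\cdot\|_p$
up to a constant factor. Adding the polynomials constructed above, we obtain
from \eqref{3.8} and \eqref{3.9} a polynomial $P$ with
\[
\deg P\le kn,\qquad\|f-P\|_p+|1-P(\zeta)|\le C\eta_n,
\]
where $k>1/p$ is fixed. The polynomial $P+1-P(\zeta)$ competes in \eqref{1.1}
for every degree $N\ge kn$, so $\|f-\tilde Q_{N,p}\|_p\le C\eta_n$. Taking
$n=\lfloor N/k\rfloor$ proves \eqref{2.1} and \eqref{2.2}. The finitely many
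$N<k$ affect only the constants.

Finally, let $p\in\N$, $Q:=\tilde Q_{n,p}$ and $D:=\phi-\tilde J_{n,p}$. The
function $D$ is continuous on $\overline G$, and $D'=f^p-Q^p$ except at the
junctions. Integrating along $L$, we get $|D(z)-D(w)|\le\|f^p-Q^p\|_1$ for
$z,w\in L$. The maximum principle, applied in each variable, extends this to
$z,w\in\overline G$. Now $D(\zeta)=0$ and
$|f^p-Q^p|\le|f-Q|\,(|f|+|Q|)^{p-1}$, so H\"older's inequality gives
\[
\|\phi-\tilde J_{n,p}\|_\infty\le\|f^p-Q^p\|_1
\le\|f-Q\|_p\,\bigl(2\|f\|_p+\|f-Q\|_p\bigr)^{p-1}.
\]
Since $\|f\|_p^p=2\pi R$, the uniform estimates follow from \eqref{2.1} and
\eqref{2.2}. \db

\end{document}
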